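\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
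\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\mathrm{Lip}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{Lacunarity and bounded orbits on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be an irreducible non-uniform lattice in a semisimple Lie group $G$, and let $S$ be any subset of $G$. We prove that the set of $x\in G/\Gamma$ with $Sx$ bounded is hyperplane absolute winning if and only if $S$ lies within bounded distance of finitely many lacunary sequences. For a one-parameter flow, diagonalizable or not, the set of bounded orbits is thus hyperplane absolute winning whenever it is thick. We also show that a Borel family of diagonal flows has a thick set of common bounded orbits only if the family is countable.
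\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper has its origin in weighted Diophantine approximation. Fix positive integers $m,n$. A \textsl{weight} is a vector $\bw\in\RR_{>0}^{m+n}$ whose first $m$ entries add up to $1$, as do its last $n$ entries. A real $m\times n$ matrix $\Theta$ with rows $\Theta_i$ belongs to $\Bad(\bw)$ if
$$\inf_{\mathbf p\in\ZZ^m,\ \mathbf q\in\ZZ^n\setminus\{0\}}\ \max_i|\Theta_i\mathbf q-p_i|^{1/w_i}\cdot\max_j|q_j|^{1/w_{m+j}}>0.$$
This property has a dynamical meaning. For a lattice $\Gamma$ in a Lie group $G$ and a subset $S\subset G$, write $X=G/\Gamma$ and
$$E(S):=\{x\in X: Sx\text{ is bounded}\}.$$
In $G=\SL_{m+n}(\RR)$, with $\Gamma=\SL_{m+n}(\ZZ)$, consider the elements
\begin{equation}\label{E:gt}
g_\bt=\diag(e^{t_1},\dots,e^{t_m},e^{-t_{m+1}},\dots,e^{-t_{m+n}}),\qquad u_\Theta=\begin{pmatrix}I_m&\Theta\\&I_n\end{pmatrix}.
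\end{equation}
By \cite{Da1,Kl}, $\Theta\in\Bad(\bw)$ exactly when $u_\Theta\Gamma\in E(\{g_{t\bw}:t\ge0\})$.

Such sets are null, but they are often \textsl{thick}, that is, of full Hausdorff dimension in every non-empty open set. Settling a conjecture of Margulis, Kleinbock and Margulis \cite{KM1} determined all one-parameter semigroups $F^+=\{g_t:t\ge0\}$ for which $E(F^+)$ is thick. The main case is that of \textsl{non-quasiunipotent} $F^+$, where $\Ad g_1$ has an eigenvalue off the unit circle. Thickness does not pass to intersections. For that one wants the set to be winning for Schmidt's game \cite{Sc} or, better, hyperplane absolute winning (HAW) \cite{BFKRW}.

After the solution of Schmidt's conjecture on intersections of the sets $\Bad(\bw)$ in \cite{BPV} and its winning version in \cite{An}, An, Guan and Kleinbock \cite{AGK} proved that $E(F^+)$ is HAW for diagonalizable flows on $\SL_3(\RR)/\SL_3(\ZZ)$. Hence countably many such flows have a thick set of common bounded orbits. They conjectured the same for $\Ad$-diagonalizable flows on any $G/\Gamma$; the rank one case goes back to Dani \cite{Da2}, and further cases were obtained in \cite{GW,AGGL}. Beresnevich, Nesharim and Yang \cite{BNY} showed that $\Bad(\bw)$ is HAW for vectors. Recently Wu did so for matrices \cite{Wu1}, and then proved the conjecture of \cite{AGK} in full \cite{Wu2}.

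Three restrictions remain in these results: $S$ is a one-parameter semigroup, it is diagonalizable, and only countably many semigroups are treated at once. Kleinbock and Neckrasov \cite{KN} asked what happens for arbitrary $S\subset G$, and proved thickness for a class of ``quasi-rays''. We remove the first two restrictions, by finding all $S$ for which $E(S)$ is winning, and we show that the third cannot be removed.

\medskip

Let $\|g\|$ denote the operator norm of $\Ad g$. A finite or infinite sequence $(g_k)$ in $G$ is \textsl{lacunary} if $\|g_{k+1}\|\ge2\|g_k\|$ for all $k$. We call $S$ \textsl{almost lacunary} if $S\subset\Omega\Sigma$, where $\Omega\subset G$ is compact and $\Sigma$ is a finite union of lacunary sequences. This notion does not depend on the norm chosen on the Lie algebra. Our main result is the following.

\begin{theorem}\label{T:main}
Let $G$ be a connected semisimple Lie group with trivial center and no compact factors, and let $\Gamma$ be an irreducible non-uniform lattice in $G$. For any $S\subset G$ the following are equivalent:
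\begin{itemize}
\item[(a)] $S$ is almost lacunary;
\item[(b)] $E(S)$ is HAW on $X$;
\item[(c)] $E(S)$ is winning;
\item[(d)] the set of $x\in X$ for which $Sx$ is not dense is winning.
\end{itemize}
\end{theorem}

The space $\SL_k(\RR)/\SL_k(\ZZ)$ is covered, since the center of $\SL_k(\RR)$ acts trivially on it. No algebraic relation between the elements of $S$ is assumed. For instance, they may form a sparse sequence in a unipotent subgroup. The implication (a)$\Rightarrow$(b) is a non-commutative analogue of the theorem of Pollington \cite{Po} and de Mathan \cite{dM} on lacunary sequences of integers, and of its version for tori in \cite{BFK}.

Now let $G$ be any connected Lie group and $\Gamma$ any lattice. There are finitely many surjective homomorphisms $\pi_j:G\to G_j$ such that each pair $(G_j,\pi_j(\Gamma))$ is as in Theorem \ref{T:main} and the induced map $X\to\prod_jG_j/\pi_j(\Gamma)$ is proper (see \S\ref{S:proofs}). For $F^+=\{\exp(t\xi):t\ge0\}$, let $H(F^+)$ be the expanding horospherical subgroup. Its Lie algebra is the sum of the generalized eigenspaces of $\ad\xi$ for the eigenvalues with positive real part.

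\begin{theorem}\label{T:general}
Let $\Gamma$ be a lattice in a connected Lie group $G$.
\begin{itemize}
\item[(i)] For $S\subset G$, the set $E(S)$ is HAW if and only if it is winning, if and only if every $\pi_j(S)$ is almost lacunary.
\item[(ii)] For a one-parameter semigroup $F^+$, the set $E(F^+)$ is HAW if and only if it is thick, if and only if every $\pi_j(F^+)$ is bounded or non-quasiunipotent. In this case, for every $x\in X$ the set $\{h\in H(F^+):hx\in E(F^+)\}$ is HAW on $H(F^+)$.
\end{itemize}
\end{theorem}

The criterion for thickness in (ii) is that of \cite{KM1}. For $\Ad$-diagonalizable $F^+$ the HAW statements in (ii) are those of \cite{Wu2}.

Next we turn to families of flows. Let $\fg=\mathfrak k\oplus\fp$ be a Cartan decomposition of the Lie algebra of a semisimple group $G$. For $w\in\fp$ put $F_w^+=\{\exp(tw):t\ge0\}$. When $G=\SL_k(\RR)$, the space $\fp$ consists of the symmetric traceless matrices.

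\begin{theorem}\label{T:families}
Let $G,\Gamma$ be as in Theorem \ref{T:main}, and let $W$ be a subset of the unit sphere of $\fp$. Then $\bigcap_{w\in W}E(F_w^+)$ is winning if and only if $W$ is countable. If $W$ is an uncountable Borel set, then this intersection has packing dimension at most $\dim X-\delta$, where $\delta>0$ depends only on $X$.
\end{theorem}

In particular, for Borel families, the countability assumption in the main theorem of \cite{AGK} is necessary as well as sufficient. The same methods apply to matrices. For $c>0$, let $D_c$ be the set of $g_\bt\in\SL_{m+n}(\RR)$ with $\min_i t_i\ge c\max_i t_i\ge0$.

\begin{theorem}\label{T:bad}
\begin{itemize}
\item[(i)] Let $S\subset D_c$. Then $\{\Theta:u_\Theta\SL_{m+n}(\ZZ)\in E(S)\}$ is HAW if and only if it is winning, if and only if $S$ is almost lacunary.
\item[(ii)] Let $W$ be a set of weights. Then $\bigcap_{\bw\in W}\Bad(\bw)$ is winning if and only if $W$ is countable. If $W$ is an uncountable Borel set, then this intersection has packing dimension less than $mn$.
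\end{itemize}
\end{theorem}

Quasi-rays in $D_c$ are almost lacunary. So (i) shows that the sets of matrices badly approximable with respect to quasimultiplicative weight functions, proved thick in \cite{KN}, are HAW.

\medskip

Our proof of the winning property follows the scheme of \cite{BNY}, which combines fractal measures, quantitative non-divergence and auxiliary diagonal elements. The highest root and algebraic coordinates are also used in \cite{Wu2}. The difference here is that the auxiliary elements are attached to each $g\in S$ separately, through its Cartan decomposition, so that no flow is needed. The final counting argument is that of Peres and Schlag \cite{PS}. For the converse we use mixing and averages along unipotent subgroups to pass from large dimension to equidistribution, an idea found in \cite{Ve,LMW}. We iterate this step over a range of scales, for pairs of elements of $S$.

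Section \ref{S:prelim} collects the background. In \S\ref{S:winning} we prove a general winning statement, Theorem \ref{T:H}, postponing two lemmas to \S\ref{S:lemmas}. The converse is proved in \S\ref{S:converse}. The theorems above are deduced in \S\ref{S:proofs}, and \S\ref{S:questions} lists what remains open.

\section{Preliminaries}\label{S:prelim}

We write $a\ll b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if $a\ll b\ll a$. Outside the games, balls are open.

\subsection{Schmidt games}
In the $(\alpha,\beta)$-game of \cite{Sc}, Bob and Alice alternately choose nested closed balls in a complete metric space. Alice multiplies the previous radius by $\alpha$, and Bob multiplies it by $\beta$. A set is \textsl{winning} if there is $\alpha\in(0,1)$ such that, for every $\beta\in(0,1)$, Alice can force the common point of the balls into the set.

In the hyperplane absolute game on $\RR^k$, Alice answers a ball of radius $\rho$ by deleting the $\rho'$-neighborhood of a hyperplane, where $\rho'\le\beta\rho$. Bob then chooses a ball of radius at least $\beta\rho$ in what remains. A set is \textsl{HAW} if, for every $\beta\in(0,\frac13)$, Alice can force the intersection of Bob's balls to meet it. On manifolds this is defined through charts \cite{KW}. The following facts are standard; see \cite{BFKRW,KW} and \cite[\S2]{AGK}.

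\begin{lemma}\label{L:HAW}
\begin{itemize}
\item[(i)] HAW subsets of a complete Riemannian manifold are winning and thick.
\item[(ii)] The class of HAW sets is closed under countable intersections.
\item[(iii)] The HAW property is local, and is preserved by taking preimages under submersions.
\end{itemize}
\end{lemma}

\subsection{Regular measures}
A compactly supported probability measure $\mu$ is \textsl{$s$-regular}, or just \textsl{regular}, if $s>0$ and $\mu(B(x,r))\asymp r^s$ for $x\in\supp\mu$ and $0<r\le1$. A measure on $\RR^k$ is \textsl{absolutely decaying} if there is $\alpha>0$ such that, for the same $x$ and $r$, the $\epsilon r$-neighborhood of any hyperplane meets $B(x,r)$ in a set of measure $\ll\epsilon^\alpha\mu(B(x,r))$. By compactness, the bound $1$ on $r$ can be replaced by any other.

\begin{lemma}[{\cite[Proposition 11]{BNY}}]\label{L:BNY}
A Borel subset of $\RR^k$ that meets the support of every regular absolutely decaying measure is HAW.
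\end{lemma}

In the opposite direction we use Schmidt's Cantor set construction.

\begin{lemma}\label{L:cantor}
Let $p:M\to M'$ be a submersion of complete Riemannian manifolds, and let $E\subset M$ be winning. Then $p(E)$ contains supports of $s$-regular measures with $s$ arbitrarily close to $k=\dim M'$.
\end{lemma}

\begin{proof}
Let $\alpha$ be Alice's parameter, and let Bob start with a small ball. There is $c>0$ such that, for all small $\beta$, every ball of radius $\rho$ inside it contains $N=\lfloor c\beta^{-k}\rfloor$ balls of radius $\beta\rho$ whose images under $p$ are $\beta\rho$ apart. Let Bob choose among these in all possible ways against Alice's strategy. The images of the outcomes form a Cantor set in $p(E)$. It has $N^j$ pieces of generation $j$, with diameters $\ll(\alpha\beta)^j$ and mutual distances $\gg(\alpha\beta)^j$. Its uniform measure is $s$-regular with $s=\log N/\log(1/\alpha\beta)$, and $s\to k$ as $\beta\to0$.
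\end{proof}

The next lemma is a form of \cite[Proposition 7.3]{KLW}.

\begin{lemma}\label{L:good}
Let $\mu$ be a regular absolutely decaying measure on $\RR^k$, and let $D,r_0>0$. There is $\alpha>0$ such that
$$\mu\{z\in B:\|P(z)\|<\epsilon\,{\sup}_B\|P\|\}\ll\epsilon^\alpha\mu(B)$$
for all $\epsilon>0$, all vector-valued polynomials $P$ of degree at most $D$, and all balls $B$ of radius at most $r_0$ centered in $\supp\mu$.
\end{lemma}

\begin{proof}
We use induction on the degree. Composing with a linear functional and rescaling, we may assume that $P$ is scalar, $B$ is the unit ball and $\sup_B|P|=1$. We may also assume that $\epsilon<\frac12$ and that the set is non-empty, so that $\sup_B\|\nabla P\|\ge\frac14$. The induction hypothesis takes care of the points where $\|\nabla P\|<\epsilon^{1/4}$. Cover the remaining points of the set that lie in $\supp\mu$ by balls of radius $\epsilon^{1/2}$, centered at such points and with bounded overlap. In each of these balls, Taylor's formula confines $\{|P|<\epsilon\}$ to the $O(\epsilon^{3/4})$-neighborhood of a hyperplane. Absolute decay and $\mu(2B)\ll\mu(B)$ finish the proof.
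\end{proof}

We will also need generalized dyadic cubes \cite{KRS}. If $\mu$ is $s$-regular with support $\cK$, there are finite Borel partitions $\cQ_0=\{\cK\},\cQ_1,\dots$ of $\cK$, each refining the previous one, such that
\begin{equation}\label{E:cubes}
\operatorname{diam}Q\le C_02^{-k}\quad\text{and}\quad\mu(Q)\gg2^{-sk}\qquad(Q\in\cQ_k).
\end{equation}

\subsection{Almost lacunary sets}
From here until \S\ref{S:proofs}, $G$ and $\Gamma$ are as in Theorem \ref{T:main}, and $d=\dim G$. We identify $G$ with $\Ad G\subset\SL(\fg)$, so $g\xi$ means $\Ad(g)\xi$. Fix a Cartan involution $\vartheta$, the associated maximal compact subgroup $K$ and inner product on $\fg$, a maximal abelian subspace $\fa\subset\fp$, and a system of positive restricted roots. We give $G$ and its subgroups the corresponding right-invariant metrics, and $X$ the quotient metric. Then $\|g\|=\|g^{-1}\|\ge1$, left translation by $g$ is $\|g\|$-Lipschitz, and the sets $\{g:\|g\|\le T\}$ are compact.

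Let $G^{(i)}$ be the simple factors of $G$. Let $\theta_i$ be the highest restricted root of $G^{(i)}$, and $\fu^{(i)}$ its root space. Write $g=k\exp(a)k'$ with $k,k'\in K$ and $a$ in the closed positive chamber. Then $\|g\|=e^{\theta_i(a)}$ for some $i$, and for this $i$
\begin{equation}\label{E:KAK}
g(k'^{-1}\xi)=\|g\|\,k\xi\qquad(\xi\in\fu^{(i)}).
\end{equation}

For $S\subset G$ and $T\ge1$, let $N_S(T)$ be the largest $N$ for which there are $g_1,\dots,g_N\in S$ with
\begin{equation}\label{E:NS}
T\le\|g_i\|\le2T\quad\text{and}\quad\|g_ig_j^{-1}\|\ge N\quad(i\ne j).
\end{equation}
Note that $N_S(T)\le4T^2$.

\begin{lemma}\label{L:lac}
A set $S$ is almost lacunary if and only if the function $N_S$ is bounded. In that case the lacunary sequences can be chosen inside $S$.
\end{lemma}

\begin{proof}
Suppose that $N_S<N$, where $N\ge2$. For each $k\ge0$ choose a maximal subset of $\{g\in S:2^k\le\|g\|\le2^{k+1}\}$ whose distinct elements satisfy $\|gg'^{-1}\|\ge N$. Each of these subsets has fewer than $N$ elements. Separating even and odd $k$, we split their union $\Sigma$ into $2N$ lacunary sequences. By maximality, $S\subset\{g:\|g\|\le N\}\Sigma$.

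Conversely, if $S$ is almost lacunary, then $\{g\in S:T\le\|g\|\le2T\}$ is covered by a bounded number of sets $\Omega g'$, with $\Omega$ a fixed compact set. For large $N$, each of these contains at most one of the elements in \eqref{E:NS}.
\end{proof}

\section{The winning property}\label{S:winning}

Let $H$ be either $G$ or a non-trivial connected unipotent subgroup of $G$, and put $d'=\dim H$. In both cases its Lie algebra $\fh$ has a basis $\xi_1,\dots,\xi_{d'}$ of nilpotent unit vectors. (For $H=G$, the nilpotent elements span an ideal that meets every simple factor.)

Put $V=\bigoplus_{0<k<d}\bigwedge^k\fg$, with the induced inner product, and write $\xi\cdot v$ for the action of $\fg$ on $V$. Since $G$ is closed under transposition, $V$ is an orthogonal sum of irreducible $G$-modules. For $v\in V$, let $v^{(i)}$ be the projection of $v$ to the sum of those on which $G^{(i)}$ acts non-trivially. This sum is the orthogonal complement of the space of $G^{(i)}$-fixed vectors.

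We say that $S$ is \textsl{$H$-expanding} if there is $c>0$ such that the following two conditions hold for all $g\in S$ outside a bounded set.
\begin{itemize}
\item[(E1)] Every $\xi\in\fg$ with $\|g\xi\|=\|g\|\|\xi\|$ lies in $\fh$.
\item[(E2)] There is $i=i(g)$ such that for every non-empty bounded open $\Omega\subset H$ and every $\epsilon>0$,
$$\sup_{h\in\Omega}\|ghv\|\gg\|g\|^c\|v^{(i)}\|+\|g\|^{-\epsilon}\|v\|\qquad(v\in V),$$
with an implied constant independent of $g$ and $v$.
\end{itemize}

All our winning statements come from the following theorem.

\begin{theorem}\label{T:H}
Let $S$ be almost lacunary and $H$-expanding. Then for every $x_0\in X$ the set $\{h\in H:hx_0\in E(S)\}$ is HAW on $H$.
\end{theorem}

The first of the next two lemmas gives the cases in which we will apply it. The second provides a family of vectors that detects excursions to infinity. Both are proved in \S\ref{S:lemmas}.

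\begin{lemma}\label{L:examples}
The set $S$ is $H$-expanding in each of the following cases:
\begin{itemize}
\item[(a)] $H=G$, and $S$ is arbitrary;
\item[(b)] $S=F^+$ is a non-quasiunipotent one-parameter semigroup whose generator has its hyperbolic part in $\fa$, and $H=H(F^+)$;
\item[(c)] $G=\Ad\SL_{m+n}(\RR)$, $H=\{u_\Theta\}$ and $S\subset D_c$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{L:test}
After rescaling the inner product and passing to a subgroup of finite index in $\Gamma$, there are a group $\widetilde G$ with $G\subset\widetilde G\subset\SL(\fg)$ and a $\Gamma$-invariant set $\cV\subset V\setminus\{0\}$ with the following properties.
\begin{itemize}
\item[(i)] For every $\epsilon>0$, the set $\{g\Gamma:\|gv\|\ge\epsilon\text{ for all }v\in\cV\}$ is compact.
\item[(ii)] There is $C_1>0$ such that $\|v^{(i)}\|\gg\|v\|^{-C_1}$ for all $v\in\cV$ and all $i$.
\item[(iii)] Let $\mu,D,r_0$ be as in Lemma \ref{L:good}. There is $\alpha>0$ with the following property. Let $\psi:\RR^k\to\widetilde G$ be a polynomial map of degree at most $D$, and let $B$ be a ball of radius at most $r_0$ centered in $\supp\mu$. If $\sup_{z\in B}\|\psi(z)v\|\ge1$ for all $v\in\cV$, then
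$$\mu\{z\in B:\|\psi(z)v\|\le\epsilon\text{ for some }v\in\cV\}\ll\epsilon^\alpha\mu(B),$$
uniformly in $\psi$, $B$ and $\epsilon>0$.
\item[(iv)] For every $\eta_0>0$ there is $\eta\in(0,\frac14]$ with the following property. For every $i$ and all large $L$, there are $b_1,b_2\in\widetilde G$ whose inverses have norm at most $L^{\eta_0}$ on $V$, and such that the conditions
$$w\in G\cV,\qquad\|w\|\le L^\eta,\qquad\|\xi\cdot w\|\le L^{-1/2}\ \text{ for all unit }\xi\in\fu^{(i)}$$
imply $\min\{\|b_1w\|,\|b_2w\|\}\le L^{-\eta}$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:H}]
Passing to a subgroup of finite index in $\Gamma$ does not affect boundedness of orbits, so Lemma \ref{L:test} is available. By Lemmas \ref{L:lac} and \ref{L:HAW} (ii), we may assume that $S$ is a lacunary sequence. We may discard finitely many of its terms whenever convenient. For $g\in S$, define the integer $t=t(g)$ by $2^t\le\|g\|<2^{t+1}$. By lacunarity these integers are distinct.

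Write $x_0=g_0\Gamma$, fix $h_0\in H$, and consider the polynomial map
$$\phi:\RR^{d'}\to G,\qquad\phi(z)=\exp(z_1\xi_1)\cdots\exp(z_{d'}\xi_{d'})h_0g_0.$$
Let $O$ be a ball around $0$ such that $z\mapsto\phi(z)g_0^{-1}$ is a chart on $H$ in a neighborhood of $\overline O$. It is enough to prove that the Borel set
$$\{z\in O:\phi(z)\Gamma\in E(S)\}\cup(\RR^{d'}\setminus O)$$
is HAW. By Lemma \ref{L:BNY}, we have to take a regular absolutely decaying measure $\mu$ with support $\cK\subset O$, and to find $z\in\cK$ with $S\phi(z)\Gamma$ bounded.

Let $\cQ_k$ be as in \eqref{E:cubes}. For $Q\in\cQ_k$, fix a ball $B_Q$ of radius $2C_02^{-k}$ centered in $Q$. Then $Q\subset B_Q$ and $\mu(B_Q)\ll\mu(Q)$. Put
$$\|v\|_{g,Q}:=\sup_{z\in B_Q}\|g\phi(z)v\|.$$
Applying (E2) to $g_0v$ and using Lemma \ref{L:test} (ii), we get for $v\in\cV$
$$\|v\|_{g,\cK}\gg\|g\|^c\|v\|^{-C_1}+\|g\|^{-\epsilon}\|v\|\ge\|g\|^{(c-C_1\epsilon)/(C_1+1)}.$$
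Take $\epsilon=c/2C_1$ and discard finitely many $g$. We obtain $\eta_0\in(0,1]$ such that
\begin{equation}\label{E:growth}
\|v\|_{g,\cK}\ge\|g\|^{\eta_0}\qquad(g\in S,\ v\in\cV).
\end{equation}
Let $\alpha$ and $\eta$ be given by parts (iii) and (iv) of Lemma \ref{L:test}, and put $M=\lceil1/\eta\rceil$.

\medskip

\textbf{Step 1: the sets to be removed.} A large integer $l_0$ and a small $\epsilon_0>0$ will be chosen at the end. The implied constants below depend neither on them nor on $g$ and $l$. We discard those $g$ with $t(g)\le l_0$. For $g\in S$ and $t=t(g)$ we define:
\begin{itemize}
\item for $l_0\le l<t$, the set $\cR(g,l)$, which is the union of all $Q\in\cQ_{t-l}$ such that $\|v\|_{g,Q}<2^{\eta l}$ for some $v\in\cV$;
\item the set $\cR(g,0)$, which is the union of all $Q\in\cQ_t$ that contain a point $z$ with $\|g\phi(z)v\|<\epsilon_0$ for some $v\in\cV$.
\end{itemize}
Call $t-l$ the \textsl{level} of $\cR(g,l)$. Let $\cK_k$ be what remains of $\cK$ after all sets of level at most $k$ are removed. Thus $\cK_0=\cK$, and $\cK_k$ is a union of cubes from $\cQ_k$.

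\medskip

\textbf{Step 2: their measure.} Let $l_0\le l<t$ and $l'=\min\{Ml,t\}$. We claim that
\begin{equation}\label{E:claim1}
\mu(\cR(g,l)\cap\cK_{t-l'})\ll2^{-\alpha\eta l}\mu(\cK_{t-l'}).
\end{equation}
Write $g=k\exp(a)k'$ and take $i$ as in \eqref{E:KAK}. Let $b_1,b_2$ be given by Lemma \ref{L:test} (iv) for this $i$ and $L=2^l$. Put $\psi_j=b_jk^{-1}g\phi$.

Let $z\in\cR(g,l)$. Then $z\in Q\in\cQ_{t-l}$ and $\|v\|_{g,Q}<L^\eta$ for some $v\in\cV$. The vector $w=k^{-1}g\phi(z)v$ has norm at most $L^\eta$. By Markov's inequality for polynomials on $B_Q$, the derivative of $k^{-1}g\phi(\cdot)v$ at $z$ has norm $\ll2^{t-l}L^\eta$. Let $\xi\in\fu^{(i)}$ be a unit vector. By \eqref{E:KAK} and (E1), $k'^{-1}\xi\in\fh$. So there is $\zeta\in\RR^{d'}$ with $\|\zeta\|\ll1$ such that $(\partial_\zeta\phi)(z)\phi(z)^{-1}$ is the element $k'^{-1}\xi$ of $\fh$. By \eqref{E:KAK} again,
$$\partial_\zeta\big(k^{-1}g\phi(\cdot)v\big)(z)=\|g\|\,\xi\cdot w.$$
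It follows that $\|\xi\cdot w\|\ll L^{\eta-1}$, and hence $\|\xi\cdot w\|\le L^{-1/2}$ if $l_0$ is large. Lemma \ref{L:test} (iv) now gives
\begin{equation}\label{E:short}
\|\psi_j(z)v\|\le2^{-\eta l}\quad\text{for some }j\in\{1,2\}.
\end{equation}

On the other hand, let $Q'\in\cQ_{t-l'}$ be contained in $\cK_{t-l'}$. Then $\|v\|_{g,Q'}\ge L^{\eta_0}$ for all $v\in\cV$. For $l'=t$ this follows from \eqref{E:growth}. For $l'=Ml<t$ it holds because $Q'$ is not part of $\cR(g,l')$ and $\eta M\ge1\ge\eta_0$. Therefore $\sup_{B_{Q'}}\|\psi_jv\|\ge1$ for all $v\in\cV$ and $j=1,2$. By \eqref{E:short} and Lemma \ref{L:test} (iii), we get $\mu(\cR(g,l)\cap Q')\ll2^{-\alpha\eta l}\mu(Q')$. Summing over $Q'$ proves \eqref{E:claim1}.

Similarly,
\begin{equation}\label{E:claim2}
\mu(\cR(g,0)\cap\cK_{t-l_0})\ll\epsilon_0^\alpha\mu(\cK_{t-l_0}).
\end{equation}
Indeed, if $z,z'$ lie in the same cube of $\cQ_t$, then $g\phi(z')\phi(z)^{-1}g^{-1}$ lies in a fixed compact set. So for every $z\in\cR(g,0)$ there is $v\in\cV$ with $\|g\phi(z)v\|\ll\epsilon_0$. A cube $Q'\in\cQ_{t-l_0}$ inside $\cK_{t-l_0}$ is not part of $\cR(g,l_0)$, so $\|v\|_{g,Q'}\ge1$ for all $v\in\cV$. Now apply Lemma \ref{L:test} (iii) to $g\phi$.

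\medskip

\textbf{Step 3: something survives.} Put $\rho=2^{-\alpha\eta/2M}$. We show by induction that $\mu(\cK_k)\ge\rho\,\mu(\cK_{k-1})$ for all $k\ge1$. If this holds below $k$, then $\mu(\cK_j)\le\rho^{-(k-1-j)}\mu(\cK_{k-1})$ for $j<k$. For each $l$ there is at most one set $\cR(g,l)$ of level $k$, since it must have $t(g)=k+l$. For such a set, the index $j=t-l'$ in \eqref{E:claim1} satisfies $k-Ml\le j<k$. Hence \eqref{E:claim1} and \eqref{E:claim2} give
$$\mu(\cK_{k-1}\setminus\cK_k)\le C\Big(\sum_{l\ge l_0}2^{-\alpha\eta l/2}+\epsilon_0^\alpha\rho^{-l_0}\Big)\mu(\cK_{k-1}),$$
where $C$ is independent of $k$, $l_0$ and $\epsilon_0$. We choose first $l_0$ and then $\epsilon_0$ so that the factor in front of $\mu(\cK_{k-1})$ is at most $1-\rho$. This completes the induction.

Thus all the sets $\cK_k$ are non-empty, and there is $z\in\bigcap_k\overline{\cK_k}$. By continuity, $\|g\phi(z)v\|\ge\epsilon_0$ for all $g\in S$ and $v\in\cV$. By Lemma \ref{L:test} (i), $S\phi(z)\Gamma$ is bounded.
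\end{proof}

\section{Proofs of Lemmas \ref{L:examples} and \ref{L:test}}\label{S:lemmas}

\begin{proof}[Proof of Lemma \ref{L:examples}]
It suffices to check (E2) for $v$ in one irreducible summand $V'$ of $V$.

(a) Condition (E1) is trivial. If $v\ne0$, then $\Omega v$ spans $V'$. By compactness, $\sup_{h\in\Omega}\|Phv\|\gg\|P\|\|v\|$ for all $P\in\operatorname{End}V'$. Take $P=g|_{V'}$. It has determinant $1$, so $\|P\|\ge1$. Let $i$ be as in \eqref{E:KAK}. If $G^{(i)}$ acts non-trivially on $V'$, then its Lie algebra embeds equivariantly in $\operatorname{End}V'$. Hence $\|g\|\ll\|P\|\|P^{-1}\|\le\|P\|^{\dim V'}$, and (E2) follows.

In cases (b) and (c) there is $a_0\in\fa$, fixed by every $g\in S$, such that $\fh$ is the sum of the positive eigenspaces of $\ad a_0$. In (b) it is the hyperbolic part of the generator. In (c) it is $\sum_{i\le m<j}(E_{ii}-E_{jj})$, where the $E_{ij}$ are the matrix units. Let $\lambda\ge0$ be the largest eigenvalue of $a_0$ on $V'$, and let $V'_+$ be its eigenspace. The sum of the other eigenspaces is invariant under the parabolic subgroup $P^-$ with Lie algebra $\fh^\perp$, and $P^-\Omega$ is open in $G$. By irreducibility, this sum cannot contain $\Omega v$ when $v\ne0$. By compactness, and since $g$ preserves the eigenspaces,
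\begin{equation}\label{E:top}
\sup_{h\in\Omega}\|ghv\|\gg\|g^{-1}|_{V'_+}\|^{-1}\|v\|\qquad(v\in V').
\end{equation}

(b) By the Jordan decomposition, $g_t\exp(-ta_0)$ and its inverse grow at most polynomially. So the right side of \eqref{E:top} is $\gg(1+t)^{-C}e^{\lambda t}\|v\|$, while $\log\|g_t\|\asymp t$ for large $t$. Choose $i$ such that $a_0$ has a non-zero component in the $i$-th factor. Then $\lambda>0$ whenever $G^{(i)}$ acts non-trivially on $V'$, and (E2) follows. Both $\fh$ and $\fh^\perp$ are $g_t$-invariant, and the norm of $g_t$ on $\fh^\perp$ grows at most polynomially. This gives (E1) for large $t$.

(c) We may assume that $V'$ is non-trivial. The space $V'_+$ is annihilated by $\fh$. So every weight $\omega$ of $V'_+$ takes non-negative integer values on the elements $E_{ii}-E_{jj}$ with $i\le m<j$. These values are not all zero, since $\lambda>0$. For $\bt\ne0$ we have
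$$\log g_\bt=\sum_{i\le m<j}\frac{t_it_j}{t_1+\dots+t_m}(E_{ii}-E_{jj}).$$
Hence $\omega(\log g_\bt)\gg\log\|g_\bt\|$ on $D_c$, and \eqref{E:top} gives (E2). Finally, $\|g_\bt\|=\max_{i\le m<j}e^{t_i+t_j}$, and the eigenvalues of $g_\bt$ on $\fh^\perp$ are strictly smaller. This gives (E1).
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:test}]
In each of two cases we define $\widetilde G$ and $\cV$, prove (i)--(iii), and exhibit a closed semialgebraic cone $\cC\supset G\cV$ with the following property for $\fu=\fu^{(i)}$:
\begin{itemize}
\item[$(*)$] there are $\Xi_1,\Xi_2$ in the Lie algebra of $\widetilde G$ such that every non-zero $w\in\cC$ with $\fu\cdot w=0$ is an eigenvector of $\Xi_1$ or of $\Xi_2$, with eigenvalue at most $-1$.
\end{itemize}
We then deduce (iv) from $(*)$.

\medskip

\textbf{Case (1).} Suppose that $G$ has real rank at least $2$. We use the arithmeticity theorem of Margulis for non-uniform lattices (see \cite[Chapter 5]{Mo}). It gives a $\QQ$-simple rational form $\fg_\QQ$ of $\fg$ and a lattice $\fg_\ZZ\subset\fg_\QQ$ whose stabilizer in $G$ is commensurable with $\Gamma$. We may assume that $\Gamma$ preserves $\fg_\ZZ$ and that $\fg_\ZZ$ has covolume $1$. Put $\widetilde G=\SL(\fg)$. Let $\cC$ be the cone of decomposable $k$-vectors, $0<k<d$, and let $\cV$ consist of the non-zero wedge products of $k$ elements of $\fg_\ZZ$, $0<k<d$.

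The map $g\Gamma\mapsto g\fg_\ZZ$ from $X$ to the space of unimodular lattices in $\fg$ is proper. So (i) follows from Mahler's criterion.

For (ii), let $v\in\cV$ represent the rational subspace $W$. The Lie algebra $\fg^{(i)}$ of $G^{(i)}$ is defined over a number field, and its Galois conjugates span the complexification of $\fg$. If $\fg^{(i)}\cdot v=0$, then all these conjugates normalize $W$. This would make $W$ a proper non-zero rational ideal, which is impossible. So $\xi\cdot v\ne0$ for some $\xi$ in a fixed basis of $\fg^{(i)}$ with algebraic coordinates. The coordinates of $\xi\cdot v$ lie in a fixed number field and have bounded denominators, and their conjugates are $O(\|v\|)$. Taking the field norm of a non-zero coordinate, we find $\|v\|^{-C_1}\ll\|\xi\cdot v\|\ll\|v^{(i)}\|$.

For (iii) we use the non-divergence theorem \cite[Theorem 4.3]{KLW} for the doubling measure $\mu$. Its hypotheses concern the covolumes of the sublattices of $\psi(z)\fg_\ZZ$, as functions of $z$. They must satisfy the inequality of Lemma \ref{L:good} on all balls in $3^dB$ centered in $\supp\mu$, and their suprema over $B\cap\supp\mu$ must be at least some $\rho\in(0,1]$. The conclusion is that $\psi(z)\fg_\ZZ$ has a non-zero vector shorter than $\epsilon$ only on a subset of $B$ of measure $\ll(\epsilon/\rho)^\alpha\mu(B)$. The covolumes in question are the functions $\|\psi(z)v\|$ with $v\in\cV$, and the constant $1$. Lemma \ref{L:good} gives the first hypothesis. It also shows that the suprema over $B$ and over $B\cap\supp\mu$ are comparable, so we can take $\rho\gg1$. Finally, if $\|\psi(z)v\|\le\epsilon\le1$ for some $v\in\cV$, then by Minkowski's theorem $\psi(z)\fg_\ZZ$ has a non-zero vector of length $\ll\epsilon^{1/d}$. This proves (iii).

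For $(*)$, write $\theta=\theta_i$, and let $P_\pm$ be the orthogonal projections of $\fg$ onto the root spaces $\fg_{\pm\theta}$. Let $w\ne0$ be a decomposable $k$-vector with $\fu\cdot w=0$. The corresponding subspace $W$ satisfies $[\fu,W]\subset W$. We claim that
\begin{equation}\label{E:dichotomy}
W\subset\ker P_-\quad\text{or}\quad W\supset\fu.
\end{equation}
Suppose that $\zeta\in W$ and $\zeta_-:=P_-\zeta\ne0$. Then $\vartheta\zeta_-\in\fu$, and $[\vartheta\zeta_-,\zeta_-]$ is a non-zero multiple of the coroot of $\theta$. Since $\theta$ is the highest root of its factor, $[\fu,[\fu,\ker P_-]]=0$. So for every $\xi\in\fu$, the element
$$[\xi,[\vartheta\zeta_-,\zeta]]=[\xi,[\vartheta\zeta_-,\zeta_-]]$$
of $W$ is a non-zero multiple of $\xi$. This proves \eqref{E:dichotomy}.

Now put $r=\dim\fu$ and consider the traceless operators
$$\Xi_1=dP_--rI,\qquad\Xi_2=rI-dP_+$$
on $\fg$. If $W\subset\ker P_-$, then $\Xi_1$ multiplies $w$ by $-kr$. If $W\supset\fu$, then $\Xi_2$ multiplies $w$ by $-(d-k)r$. This proves $(*)$.

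\medskip

\textbf{Case (2).} Suppose that $G$ has real rank $1$. Let $\fn$ be the sum of the positive root spaces, $P$ its normalizer in $G$, and $v_0$ a non-zero vector in $\bigwedge^{\dim\fn}\fn$. Put $\widetilde G=G$ and $\cC=Gv_0\cup\{0\}=\RR_{\ge0}Kv_0$. The sets $\{g:\|gv\|<1\}$ with $v\in Gv_0$ are the preimages of the horoballs in $K\backslash G$, and the horoball determines $v$ up to sign. By \cite{GR}, there is a $\Gamma$-invariant family of disjoint horoballs on whose complement $\Gamma$ acts cocompactly. Let $\cV$ be the corresponding set of vectors. Then (i) holds. Moreover, for each $g\in G$ there is, up to sign, at most one $v\in\cV$ with $\|gv\|<1$. In particular $\|v\|\gg1$ on $\cV$. Since $Gv_0$ is orthogonal to the $G$-fixed vectors, (ii) follows.

For (iii), let $\epsilon<1$, and let $z\in B\cap\supp\mu$ and $v\in\cV$ satisfy $\|\psi(z)v\|\le\epsilon$. Let $B_z$ be the largest ball centered at $z$ on which $\|\psi v\|<1$. Its radius is at most twice that of $B$, and $\sup_{B_z}\|\psi v\|=1$. On $B_z$, only the vectors $\pm v$ can contribute to the set in (iii). By Lemma \ref{L:good}, that set meets $B_z$ in measure $\ll\epsilon^\alpha\mu(B_z)$. Now (iii) follows from the Besicovitch covering theorem and $\mu(3B)\ll\mu(B)$.

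If $\fu\cdot gv_0=0$, then $\exp\fu$ fixes the point $gP$ of $G/P$. In rank one, a non-trivial unipotent element has only one fixed point in $G/P$. Hence $g\in P$ and $gv_0\in\RR v_0$. So $(*)$ holds with $\Xi_1=\Xi_2$ the element of $\fa$ that multiplies $v_0$ by $-1$.

\medskip

It remains to prove (iv). Let $\cC_0=\{w\in\cC:\fu\cdot w=0\}$. By the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}, there is $\sigma>0$ such that
$$\dist(w,\cC_0)\ll\max_{\xi\in\fu,\ \|\xi\|=1}\|\xi\cdot w\|^\sigma\qquad(w\in\cC,\ \|w\|\le1).$$
Let $C_2$ bound the norms of $\Xi_1$ and $\Xi_2$ on $V$. Both $\sigma$ and $C_2$ can be taken independent of $i$. Choose $\eta\in(0,\frac14]$ with $3\eta(1+C_2)\le\min\{\sigma/2,\eta_0\}$, and put $b_j=\exp(3\eta(\log L)\Xi_j)$. On $V$, the norms of $b_j^{\pm1}$ are at most $L^{3\eta C_2}\le L^{\eta_0}$.

Let $w$ be as in (iv), and let $w'$ be a nearest point of the cone $\cC_0$. Then $\|w'\|\le\|w\|\le L^\eta$. The inequality above, applied to $L^{-\eta}w$, gives $\|w-w'\|\ll L^{\eta-\sigma/2}$. By $(*)$, for some $j$ we have
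$$\|b_jw\|\le\|b_jw'\|+\|b_j(w-w')\|\ll L^{-2\eta}+L^{3\eta C_2+\eta-\sigma/2}\ll L^{-2\eta}.$$
So $\|b_jw\|\le L^{-\eta}$ when $L$ is large.
\end{proof}

\section{Sets that are not almost lacunary}\label{S:converse}

We treat two settings at once. In each of them, $Y$ is a closed $H$-orbit in $X$ with invariant probability measure $m_Y$.
\begin{itemize}
\item[(I)] $H=G$, $Y=X$, and $S\subset G$ is arbitrary.
\item[(II)] $X=\SL_{m+n}(\RR)/\SL_{m+n}(\ZZ)$, $H=\{u_\Theta\}$, $Y$ is the torus $H\Gamma/\Gamma$, and $S\subset D_c$.
\end{itemize}
In both settings, the norm of $g\in S$ on $\fh$ equals $\|g\|$. Let $B_r$ be the $r$-ball around the identity in $H$. The balls in $Y$ are the sets $B(y,r)=B_ry$.

Let $\cF$ be the algebra of real functions on $X$ generated by the constants and the compactly supported Lipschitz functions. Let $\|f\|_\Lip$ be the sum of $\sup|f|$ and the Lipschitz constant of $f$. This norm is submultiplicative, and $\|f\circ g\|_\Lip\le\|g\|\|f\|_\Lip$. By exponential mixing \cite[Corollary 3.5]{KM2}, there is $\kappa\in(0,1]$ such that
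\begin{equation}\label{E:mix}
|m_X(f\circ g\cdot f')-m_X(f)m_X(f')|\ll\|g\|^{-\kappa}\|f\|_\Lip\|f'\|_\Lip\qquad(g\in G,\ f,f'\in\cF).
\end{equation}
There is also $\sigma>0$ such that for all $f,f'\in\cF$ of norm at most $1$, and all $g,g'\in S$ with norms in $[T,2T]$,
\begin{equation}\label{E:equi}
\begin{gathered}
|m_Y(f\circ g)-m_X(f)|\ll T^{-\sigma},\\
|m_Y(f\circ g\cdot f'\circ g')-m_X(f)m_X(f')|\ll\|g'g^{-1}\|^{-\sigma}.
\end{gathered}
\end{equation}
In setting (I) this follows from \eqref{E:mix}. In setting (II) it follows from \cite[Theorem 1.1]{BG}. For $g=g_\bt$ and $g'=g_{\bt'}$, that theorem makes the first error exponentially small in $\min_it_i$, and the second exponentially small in $\min\{\min_it_i,\min_it_i',\|\bt-\bt'\|\}$. On $D_c$ we have $\min_it_i\gg\log T$, and $\|g'g^{-1}\|\le4T^2$; so $\sigma$ depends only on $m,n,c$. The cited results are stated with Sobolev or $C^k$ norms. Convolving with a smooth bump function on $G$ gives the Lipschitz versions, with smaller exponents.

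Call a probability measure $\mu$ on $Y$ \textsl{$(A,s)$-spread at scale $1/T$} if
$$\mu(B(x,1/T))\le AR^{-s}\mu(B(y,R/T))\qquad\text{for all }x\in Y,\ y\in\supp\mu,\ 1\le R\le T.$$
An $s$-regular measure has this property at every scale, with a fixed $A$.

\begin{proposition}\label{P:converse}
There is $\delta>0$, depending only on $d,\kappa,\sigma$, with the following property. Let $Y_0\subset Y$ be compact, let $O\subset X$ be open and non-empty, and let $A,\epsilon>0$. Then there is $N_0$ such that
$$\mu\{y:Sy\cap O=\emptyset\}\le\epsilon$$
whenever $N_S(T)\ge N_0$ and $\mu$ is a probability measure on $Y_0$ that is $(A,d'-\delta)$-spread at scale $1/T$.
\end{proposition}

\begin{proof}
Put $\gamma=\kappa/2d$ and $\beta=\gamma/8$. We may assume that $\sigma\le\beta$. For $\tau>0$ let $M(\tau)=(2d+1)/\tau$, and set
$$\tau_1=\frac\sigma2,\quad M_1=M(\tau_1),\quad\tau_2=\frac{\sigma\beta}{4M_1},\quad M_2=M(\tau_2),\quad\delta=\frac\gamma{2M_2^2}.$$
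Note that $M_2\ge M_1$ and $\delta<\beta$. The implied constants below do not depend on $T$, on $\mu$, or on the chosen elements of $S$.

Take $N=N_S(T)$ elements as in \eqref{E:NS}. We assume that $N$ is large; then so is $T$, because $N\le4T^2$. Each of these elements stretches one of the nilpotent basis vectors $\xi_1,\dots,\xi_{d'}$ of $\fh$ by a factor $\gg T$. So we can find one such vector $\xi$ and $N'\ge N/d'$ of the elements, say $g_1,\dots,g_{N'}$, with $\|g_i\xi\|\asymp T$. Put
$$h_s=\exp(s\xi/T),\qquad u_i(s)=g_ih_sg_i^{-1}=\exp(s\,g_i\xi/T).$$
On unipotent matrices and their logarithms, $\exp$ and $\log$ are polynomials of degree less than $d$. Hence
\begin{equation}\label{E:unip}
|s|^{1/d}\ll\|u_i(s)\|\ll(1+|s|)^d.
\end{equation}

\medskip

\textbf{Step 1: smoothing.} Let $\lambda_r$ be the normalized Haar measure on $B_r$. Define
$$\nu_R=\lambda_{R/T}*\mu\quad(1\le R\le T),\qquad\nu_R=m_Y\quad(R>T).$$
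We claim that, as measures,
\begin{equation}\label{E:dom}
\nu_R\ll R_1^\delta\,\nu_{R_1}\qquad\text{whenever }R_1\ge2R,
\end{equation}
where $\ll$ still denotes an inequality up to a constant. We may assume that $R\le T$. Since $\mu$ is supported on $Y_0$, the density of $\nu_R$ at $y$ is $\asymp(T/R)^{d'}\mu(B(y,R/T))$. Put $b=\sup_x\mu(B(x,1/T))$. Covering $B(y,R/T)$ by $O(R^{d'})$ balls of radius $1/T$, we see that this density is $\ll T^{d'}b$.

If $R_1>T$, then \eqref{E:dom} follows from $b\le AT^{\delta-d'}$. If $R_1\le T$ and the density of $\nu_R$ at $y$ is non-zero, then $B(y,R_1/T)$ contains a ball of radius $R_1/2T$ centered in $\supp\mu$. So the density of $\nu_{R_1}$ at $y$ is $\gg(T/R_1)^{d'}R_1^{d'-\delta}b=R_1^{-\delta}T^{d'}b$. This proves \eqref{E:dom}.

For $0\le s\le R^{1/2}$ and $r=R/T\le1$, we have $h_sB_r\subset B_{r(1+R^{-1/2})}$. Hence, in total variation,
\begin{equation}\label{E:inv}
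\|(h_s)_*\nu_R-\nu_R\|\ll R^{-1/2}\qquad(0\le s\le R^{1/2}).
\end{equation}
For $R>T$ this holds trivially.

\medskip

\textbf{Step 2: a recursion.} For a set $I$ of one or two indices, let
$$\Delta_I(R)=\sup\Big|\nu_R\Big(\prod_{i\in I}f_i\circ g_i\Big)-\prod_{i\in I}m_X(f_i)\Big|,$$
where the supremum is over $f_i\in\cF$ with $\|f_i\|_\Lip\le1$. We claim that
\begin{equation}\label{E:rec}
\Delta_I(R)^2\ll R_1^\delta\big(R^{-\gamma}+R^{2d}\Delta_I(R_1)\big)\qquad(R_1\ge2R).
\end{equation}
Fix the functions $f_i$, put $L=R^{1/2}$, and define
$$\Phi(y)=\frac1L\int_0^L\prod_{i\in I}f_i(u_i(s)g_iy)\,ds-\prod_{i\in I}m_X(f_i).$$
By \eqref{E:inv}, the difference to be estimated equals $\nu_R(\Phi)+O(R^{-1/2})$. By the Cauchy--Schwarz inequality and \eqref{E:dom}, we have $\nu_R(\Phi)^2\ll R_1^\delta\nu_{R_1}(\Phi^2)$. Expand the square. By \eqref{E:unip}, the functions $f_i\circ u_i(s)\cdot f_i\circ u_i(s')$ have norm $\ll L^{2d}$. So the definition of $\Delta_I(R_1)$ gives
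\begin{align*}
\nu_{R_1}(\Phi^2)={}&\frac1{L^2}\int_0^L\!\!\int_0^L\Big(\prod_{i\in I}m_X\big(f_i\circ u_i(s-s')\cdot f_i\big)-\prod_{i\in I}m_X(f_i)^2\Big)\,ds\,ds'\\
&+O\big(L^{4d}\Delta_I(R_1)\big).
\end{align*}
By \eqref{E:mix} and \eqref{E:unip}, the integrand is $\ll(1+|s-s'|)^{-\kappa/d}$. So the first term is $\ll L^{-\kappa/d}=R^{-\gamma}$, and \eqref{E:rec} follows.

\medskip

\textbf{Step 3: descent through the scales.} There is a constant $R_0$ such that, for $\tau\in\{\tau_1,\tau_2\}$ and $M=M(\tau)$,
\begin{equation}\label{E:descent}
\Delta_I(R_1)\le R_1^{-\tau}\quad\Longrightarrow\quad\Delta_I(R)\le R^{-\beta}\ \text{ for all }R\in[R_0,R_1^{1/M}].
\end{equation}
Suppose first that $R^M\le R_1\le R^{M^2}$. Then $R^{2d}\Delta_I(R_1)\le R^{-1}$ and $R_1^\delta\le R^{\gamma/2}$. So \eqref{E:rec} gives $\Delta_I(R)\ll R^{-2\beta}$, and hence $\Delta_I(R)\le R^{-\beta}$ if $R_0$ is large. In general, choose $k\ge0$ with $R^{M^{k+1}}\le R_1\le R^{M^{k+2}}$. Since $\beta\ge\tau$, we can apply the case just proved successively along $R_1,R^{M^k},R^{M^{k-1}},\dots,R$.

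\medskip

\textbf{Step 4: pairs are almost independent.} By \eqref{E:equi}, $\Delta_{\{i\}}(2T)\ll T^{-2\tau_1}$. As $T$ is large, \eqref{E:descent} gives
\begin{equation}\label{E:single}
\Delta_{\{i\}}(R)\le R^{-\beta}\qquad(R_0\le R\le T^{1/M_1}).
\end{equation}
Now let $I=\{i,j\}$ with $i\ne j$, and put $q=\|g_jg_i^{-1}\|\ge N$. There are two cases.

If $q^{2/\beta}\le T^{1/M_1}$, take $R_1=q^{2/\beta}$. Apply \eqref{E:single} to the function $f_i\cdot f_j\circ(g_jg_i^{-1})$, whose norm is at most $q$, and estimate its $m_X$-integral by \eqref{E:mix}. This gives
$$\Delta_I(R_1)\ll qR_1^{-\beta}+q^{-\kappa}\ll q^{-\sigma}\le R_1^{-2\tau_2}.$$
Otherwise $q>T^{\beta/2M_1}$, and we take $R_1=2T$. Then \eqref{E:equi} gives $\Delta_I(R_1)\ll q^{-\sigma}\ll R_1^{-2\tau_2}$.

In both cases $R_1\ge N^{1/2}$. As $N$ is large, \eqref{E:descent} applies with $\tau=\tau_2$. We conclude that
\begin{equation}\label{E:pair}
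\Delta_{\{i\}}(R)\le\Delta_{\{i,j\}}(R)\le R^{-\beta}\qquad\text{for }R=N^{1/2M_2}\text{ and all }i\ne j.
\end{equation}

\medskip

\textbf{Step 5: conclusion.} Fix $\rho\in(0,1]$ and a non-zero $f\ge0$ in $\cF$, with $\|f\|_\Lip\le1$, such that the $2\rho$-neighborhood of $\supp f$ lies in $O$. Let
$$E=\{y\in Y:Sy\cap O=\emptyset\},\qquad E'=\{y\in Y:f(g_iy)=0\text{ for all }i\le N'\}.$$
Since $\|g_i\|\le2T$, we have $B_{\rho/T}E\subset E'$, and so $\mu(E)\ll\nu_1(E')$. With $R$ as in \eqref{E:pair},
$$m_X(f)^2\,\nu_R(E')\le\int\Big(\frac1{N'}\sum_{i=1}^{N'}f\circ g_i-m_X(f)\Big)^2d\nu_R\ll\frac1N+R^{-\beta}.$$
By \eqref{E:dom}, it follows that $\mu(E)\ll R^\delta(N^{-1}+R^{-\beta})$. This tends to $0$ as $N\to\infty$.
\end{proof}

To obtain dimension bounds, we need spread measures on arbitrary large sets.

\begin{lemma}\label{L:spread}
Let $Z\subset Y$ be a compact set of upper box dimension greater than $s>0$. Then there is $A$ such that, for arbitrarily large $T$, the set $Z$ carries a probability measure that is $(A,s)$-spread at scale $1/T$.
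\end{lemma}

\begin{proof}
Let $n_k$ be the largest size of a $2^{-k}$-separated subset of $Z$. Choose $s'>s$ such that $n_k2^{-ks'}$ is unbounded. Then there are infinitely many $k$ with $n_j\le2^{-(k-j)s'}n_k$ for all $0\le j\le k$. Fix such a $k$ and a $2^{-k}$-separated set of $n_k$ points of $Z$. Choose $c'>0$ with $c'\sum_{l\ge0}2^{-(s'-s)l}<1$.

We delete points as follows. Suppose that for some remaining point $y$ and some $0\le j\le k$, the ball $B(y,2^{-j})$ contains fewer than $c'2^{(k-j)s}$ remaining points. Then we delete all of these points, and we repeat for as long as possible. The centers used with a given $j$ are $2^{-j}$-separated. So the number of deleted points is at most $\sum_jn_jc'2^{(k-j)s}<n_k$, and some points remain. For each remaining $y$, and for $T=2^k$ and $1\le R\le T$, the ball $B(y,R/T)$ contains $\gg R^s$ remaining points. A ball of radius $1/T$ contains $O(1)$ of them. So the uniform measure on the remaining points has the required property.
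\end{proof}

\begin{corollary}\label{C:converse}
Let $\delta$ be as in Proposition \ref{P:converse}.
\begin{itemize}
\item[(i)] Suppose that $S$ is not almost lacunary, and let $\mu$ be an $s$-regular measure on $Y$ with $s\ge d'-\delta$. Then $Sy$ is dense in $X$ for $\mu$-almost every $y$.
\item[(ii)] Suppose that $N_S(T)\to\infty$ as $T\to\infty$. Then the set of $y\in Y$ for which $Sy$ is not dense has packing dimension at most $d'-\delta$.
\end{itemize}
\end{corollary}

\begin{proof}
The set of $y$ with $Sy$ not dense is a countable union of compact sets of the form $Z=\{y\in Y_0:Sy\cap O=\emptyset\}$. In case (i), Lemma \ref{L:lac} and Proposition \ref{P:converse} give $\mu(Z)=0$. In case (ii), each $Z$ has upper box dimension at most $d'-\delta$. Otherwise the measures given by Lemma \ref{L:spread} would contradict Proposition \ref{P:converse} with $\epsilon=\frac12$.
\end{proof}

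\section{Proofs of Theorems \ref{T:main}--\ref{T:bad}}\label{S:proofs}

\begin{proof}[Proof of Theorem \ref{T:main}]
Assume (a). By Theorem \ref{T:H} and Lemma \ref{L:examples} (a), the preimage of $E(S)$ in $G$ is HAW. Since $G\to X$ is a local diffeomorphism, (b) follows. By Lemma \ref{L:HAW} (i), (b) implies (c). Since $X$ is not compact, (c) implies (d). Finally, assume (d). By Lemma \ref{L:cantor}, the set in (d) contains the support of an $s$-regular measure with $s>d-\delta$. So Corollary \ref{C:converse} (i) gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}]
We first recall the construction of the maps $\pi_j$; see \cite[\S5]{KM1} and \cite[\S6]{BQ}. The quotient $\overline G$ of $G$ by its largest closed amenable normal subgroup is semisimple, with trivial center and no compact factors. The image $\overline\Gamma$ of $\Gamma$ is a lattice in $\overline G$, and the map $X\to\overline G/\overline\Gamma$ is proper. The group $\overline G$ is a direct product of factors $G_j$ such that the projections of $\overline\Gamma$ are irreducible lattices, whose product contains $\overline\Gamma$ with finite index. We keep only those $j$ for which the lattice is non-uniform. Let $p_j:X\to X_j=G_j/\pi_j(\Gamma)$ be the induced submersions. Then
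\begin{equation}\label{E:prod}
E(S)=\bigcap_jp_j^{-1}\big(E(\pi_j(S))\big).
\end{equation}

(i) If every $\pi_j(S)$ is almost lacunary, then $E(S)$ is HAW by \eqref{E:prod}, Theorem \ref{T:main} and Lemma \ref{L:HAW}. Conversely, suppose that $E(S)$ is winning. Then Lemma \ref{L:cantor}, applied to $p_j$, and Corollary \ref{C:converse} (i) show that $\pi_j(S)$ is almost lacunary.

(ii) Fix $j$ and write $\pi_j(F^+)=\{g_t:t\ge0\}$. Choose the Cartan involution and $\fa$ so that the elliptic part of $g_t$ lies in $K$ and the hyperbolic part lies in $\exp\fa$. There are three cases.

If $\pi_j(F^+)$ is bounded, then $E(\pi_j(F^+))=X_j$.

If it is non-quasiunipotent, then $\|g_t\|\asymp(1+t)^ke^{\chi t}$ for some $k\ge0$ and $\chi>0$. So the sequence $(g_{lt_0})_{l\ge0}$ is lacunary for large $t_0$, and $\pi_j(F^+)$ is almost lacunary.

In the remaining case, $\|g_t\|\sim Ct^k$ with $k\ge1$. Then the set $\{t:T\le\|g_t\|\le2T\}$ contains an interval whose length tends to infinity with $T$. Hence $N_{\pi_j(F^+)}(T)\to\infty$. By Corollary \ref{C:converse} (ii) and \eqref{E:prod}, $E(F^+)$ has dimension less than $\dim X$, so it is not thick.

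Together with (i), this proves the equivalences. For the last assertion, note that $\pi_j$ restricts to a submersion of $H(F^+)$ onto $H(\pi_j(F^+))$. For each $j$ falling under the second case, apply Theorem \ref{T:H} and Lemma \ref{L:examples} (b) to the point $p_j(x)$. Then use \eqref{E:prod} and Lemma \ref{L:HAW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:families}]
If $W$ is countable, the intersection is HAW by Theorem \ref{T:general} (ii) and Lemma \ref{L:HAW} (ii). For the other assertions, rescale each $w$ so that $\|\exp(tw)\|=e^t$ for $t\ge0$. If $w\ne w'$, then $\|\exp(tw)\exp(-tw')\|\to\infty$, because distinct geodesic rays from one point of the symmetric space diverge. Therefore, for every infinite $W'\subset W$, the set $S(W')=\bigcup_{w\in W'}F_w^+$ satisfies
\begin{equation}\label{E:inf}
N_{S(W')}(T)\to\infty\qquad\text{as }T\to\infty.
\end{equation}
Fix compact sets $\Omega_1\subset\Omega_2\subset\cdots$ whose interiors cover $X$.

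Suppose that $W$ is uncountable and that the intersection is winning. By Lemma \ref{L:cantor}, it contains the support $Z$ of an $s$-regular measure $\mu$ with $s>d-\delta$. Fix a countable base of non-empty relatively open subsets of $Z$. For each $w\in W$, the closed sets $\{x\in Z:F_w^+x\subset\Omega_k\}$ cover $Z$. By Baire's theorem, one of them contains a member $Z'$ of the base. Some pair $(k,Z')$ occurs for all $w$ in an infinite set $W'$. Then $Z'\subset E(S(W'))$ and $\mu(Z')>0$. This contradicts \eqref{E:inf}, Lemma \ref{L:lac} and Corollary \ref{C:converse} (i).

Now let $W$ be an uncountable Borel set. It contains a non-empty compact perfect set $W_0$. Let $W_1,W_2,\dots$ be a base of non-empty relatively open subsets of $W_0$; each of them is infinite. If $x$ lies in the intersection, then the closed sets $\{w\in W_0:F_w^+x\subset\Omega_k\}$ cover $W_0$. By Baire's theorem, one of them contains some $W_l$. Hence
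$$\bigcap_{w\in W}E(F_w^+)\subset\bigcup_{l\ge1}E(S(W_l)).$$
By \eqref{E:inf} and Corollary \ref{C:converse} (ii), the right side has packing dimension at most $d-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bad}]
(i) If $S$ is almost lacunary, apply Theorem \ref{T:H} and Lemma \ref{L:examples} (c). If the set is winning, apply Lemma \ref{L:cantor} to the map $\Theta\mapsto u_\Theta\Gamma\in Y$, and then Corollary \ref{C:converse} (i) in setting (II).

(ii) Each ray $\{g_{t\bw}:t\ge0\}$ is almost lacunary and lies in some $D_c$. So the case of countable $W$ follows from (i). If $W$ is uncountable, there is $c>0$ such that the set of $\bw\in W$ whose rays lie in $D_c$ is uncountable. This set is Borel if $W$ is, and we may replace $W$ by it. Distinct weights define distinct rays in $\fp$, so \eqref{E:inf} holds. The two Baire arguments in the proof of Theorem \ref{T:families} now apply word for word, with $Z\subset Y$, with $d'=mn$ in place of $d$, and with Corollary \ref{C:converse} used in setting (II).
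\end{proof}

\section{Open questions}\label{S:questions}

Theorem \ref{T:main} characterizes the winning property of $E(S)$, but not its thickness, which is what was asked for in \cite{KN}. We have shown that $E(S)$ is thick when $N_S$ is bounded, and is not thick when $N_S(T)\to\infty$. This dichotomy covers all one-parameter semigroups. We do not have a criterion in the intermediate range.

\begin{question}
For which $S$ with $\liminf N_S(T)<\limsup N_S(T)=\infty$ is $E(S)$ thick?
\end{question}

The constant $\delta$ in Theorem \ref{T:families} comes from the rate of mixing, and there is no reason to expect it to be optimal. For $\SL_k(\RR)/\SL_k(\ZZ)$ with $k\ge3$, and for an open set of diagonal directions, measure rigidity gives a much stronger bound \cite{EKL}. That method needs an action of higher rank, which a Cantor set of directions does not obviously provide.

\begin{question}
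Let $m=2$ and $n=1$, and let $W$ be an uncountable Borel set of weights. Must $\bigcap_{\bw\in W}\Bad(\bw)$ have Hausdorff dimension zero?
\end{question}

\begin{thebibliography}{BFKRW}

\bibitem[An]{An} J. An, \emph{2-dimensional badly approximable vectors and Schmidt's game}, Duke Math. J. 165 (2016).

\bibitem[AGGL]{AGGL} J. An, A. Ghosh, L. Guan and T. Ly, \emph{Bounded orbits of diagonalizable flows on finite volume quotients of products of $\SL_2(\RR)$}, Adv. Math. 354 (2019).

\bibitem[AGK]{AGK} J. An, L. Guan and D. Kleinbock, \emph{Bounded orbits of diagonalizable flows on $\SL_3(\RR)/\SL_3(\ZZ)$}, Int. Math. Res. Not. (2015); arXiv:1501.05409.

\bibitem[BPV]{BPV} D. Badziahin, A. Pollington and S. Velani, \emph{On a problem in simultaneous Diophantine approximation: Schmidt's conjecture}, Ann. of Math. 174 (2011).

\bibitem[BQ]{BQ} Y. Benoist and J.-F. Quint, \emph{Random walks on finite volume homogeneous spaces}, Invent. Math. 187 (2012).

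\bibitem[BNY]{BNY} V. Beresnevich, E. Nesharim and L. Yang, \emph{$\Bad(\bw)$ is hyperplane absolute winning}, Geom. Funct. Anal. 31 (2021).

\bibitem[BG]{BG} M. Bj\"orklund and A. Gorodnik, \emph{Effective multiple equidistribution of translated measures}, Int. Math. Res. Not. (2023); arXiv:2105.05468.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[BFK]{BFK} R. Broderick, L. Fishman and D. Kleinbock, \emph{Schmidt's game, fractals, and orbits of toral endomorphisms}, Ergodic Theory Dynam. Systems 31 (2011).

\bibitem[BFKRW]{BFKRW} R. Broderick, L. Fishman, D. Kleinbock, A. Reich and B. Weiss, \emph{The set of badly approximable vectors is strongly $C^1$ incompressible}, Math. Proc. Cambridge Philos. Soc. 153 (2012).

\bibitem[Da1]{Da1} S. G. Dani, \emph{Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J. Reine Angew. Math. 359 (1985).

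\bibitem[Da2]{Da2} S. G. Dani, \emph{Bounded orbits of flows on homogeneous spaces}, Comment. Math. Helv. 61 (1986).

\bibitem[dM]{dM} B. de Mathan, \emph{Numbers contravening a condition in density modulo $1$}, Acta Math. Acad. Sci. Hungar. 36 (1980).

\bibitem[EKL]{EKL} M. Einsiedler, A. Katok and E. Lindenstrauss, \emph{Invariant measures and the set of exceptions to Littlewood's conjecture}, Ann. of Math. 164 (2006).

\bibitem[GR]{GR} H. Garland and M. S. Raghunathan, \emph{Fundamental domains for lattices in ($\RR$-)rank $1$ semisimple Lie groups}, Ann. of Math. 92 (1970).

\bibitem[GW]{GW} L. Guan and W. Wu, \emph{Bounded orbits of certain diagonalizable flows on $\SL_n(\RR)/\SL_n(\ZZ)$}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem[KRS]{KRS} A. K\"aenm\"aki, T. Rajala and V. Suomala, \emph{Existence of doubling measures via generalised nested cubes}, Proc. Amer. Math. Soc. 140 (2012).

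\bibitem[Kl]{Kl} D. Kleinbock, \emph{Flows on homogeneous spaces and Diophantine properties of matrices}, Duke Math. J. 95 (1998).

\bibitem[KLW]{KLW} D. Kleinbock, E. Lindenstrauss and B. Weiss, \emph{On fractal measures and Diophantine approximation}, Selecta Math. 10 (2004).

\bibitem[KM1]{KM1} D. Kleinbock and G. A. Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2, 171 (1996).

\bibitem[KM2]{KM2} D. Kleinbock and G. A. Margulis, \emph{Logarithm laws for flows on homogeneous spaces}, Invent. Math. 138 (1999).

\bibitem[KN]{KN} D. Kleinbock and V. Neckrasov, \emph{Bounded trajectories of quasi-rays on homogeneous spaces and Diophantine approximation with weight functions}, arXiv:2607.17021.

\bibitem[KW]{KW} D. Kleinbock and B. Weiss, \emph{Values of binary quadratic forms at integer points and Schmidt games}, Contemp. Math. 631 (2015).

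\bibitem[LMW]{LMW} E. Lindenstrauss, A. Mohammadi and Z. Wang, \emph{Effective equidistribution for some one parameter unipotent flows}, arXiv:2211.11099.

\bibitem[Mo]{Mo} D. W. Morris, \emph{Introduction to arithmetic groups}, Deductive Press, 2015.

\bibitem[PS]{PS} Y. Peres and W. Schlag, \emph{Two Erd\H os problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc. 42 (2010).

\bibitem[Po]{Po} A. D. Pollington, \emph{On the density of sequence $\{n_k\xi\}$}, Illinois J. Math. 23 (1979).

\bibitem[Sc]{Sc} W. M. Schmidt, \emph{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. 123 (1966).

\bibitem[Ve]{Ve} A. Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. 172 (2010).

\bibitem[Wu1]{Wu1} C. Wu, \emph{$\Bad(\mathbf r;\mathbf s)$ is hyperplane absolute winning}, arXiv:2609.22016.

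\bibitem[Wu2]{Wu2} C. Wu, \emph{Bounded orbits on homogeneous spaces and bounded geodesics on locally symmetric spaces}, arXiv:2610.24979.

\end{thebibliography}

\end{document}
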